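# Non-existence of optimal thicknesses for Kirchhoff plates at low contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article concerns the minimisation of the first eigenvalue of a Kirchhoff–Love plate with respect to its thickness. When the Poisson ratio equals $1$, Davoli, Mazari and Stefanelli proved that a minimiser exists in every smooth domain. We show that this fails for every Poisson ratio in the physical range $(-1,1)$. We obtain three results, all at low contrast and with no regularity assumption on the designs. First, optimal designs can exist only if their limiting interface is a line of principal curvature of the deflection. Second, on every smooth uniformly convex hinged plate there is not even a local minimiser, except possibly for a discrete set of volumes, which is empty for the disc. Third, the same holds for two-phase compliance minimisation in plane elasticity under generic loads. The proofs rest on a Sobolev regularity argument for a non-convex, degenerate energy.

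## 1. Introduction

A basic question in optimal design is whether the best arrangement of two materials is a genuine partition, or whether finer and finer mixtures always do better. For plates, it goes back to the computations of Cheng and Olhoff [8], in which ribs multiply under mesh refinement. These led to the relaxation theories of [14, 18, 20, 21], now the usual basis of numerical methods [11]. Relaxation provides generalised solutions, but does not decide whether a classical one exists.

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain and let $\nu$ be the Poisson ratio. The bending energy density is
$$Q(\xi)=|\xi|^2+2\nu\det\xi ,$$
where $\xi$ is the Hessian of the deflection. As in [12], we call the flexural rigidity $D$ the *thickness*. Given a contrast $\varepsilon>0$ and a volume $m\in(0,|\Omega|)$, it ranges in
$$\mathcal N_{\varepsilon,m}=\Big\{D\in L^\infty(\Omega):\ 1\le D\le 1+\varepsilon,\ \int_\Omega (D-1)=\varepsilon m\Big\}.$$
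The first eigenvalue of the hinged plate, and the problem we study, are
$$\mu(D)=\min_{u\in H^2\cap H^1_0(\Omega),\,u\ne0}\frac{\int_\Omega D\,Q(\nabla^2u)}{\int_\Omega u^2},\qquad \inf_{D\in\mathcal N_{\varepsilon,m}}\mu(D).\tag{1.1}$$

The analogue of (1.1) for $-\operatorname{div}(D\nabla\,\cdot)$ is well understood. Solutions exist in balls [10]. Murat and Tartar [23] showed, for the torsion problem, that a smooth optimal interface forces the domain to be a ball; see also [22]. Casado-Díaz [6, 7] removed the smoothness assumption and treated the eigenvalue. His argument relies on the convexity of the relaxed energy, which yields $H^1$ regularity of the flux.

Davoli, Mazari and Stefanelli [12] found the opposite behaviour for plates with $\nu=1$, where $Q(\nabla^2u)=(\Delta u)^2$. In that case (1.1) has a solution in every domain, and in the disc it is optimal to reinforce an outer annulus. Elastic materials, however, have $|\nu|<1$. The relaxed energy is then quasiconvex but not convex [4, 18], so the method of [6, 7] does not apply. To the best of our knowledge, non-existence among all measurable designs had been proved for such energies only in special situations, such as affine boundary data [1, 2].

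Our first result, Theorem 2.2, is a necessary condition for existence at low contrast. As $\varepsilon\to0$, optimal interfaces converge to a level curve of the energy density of the homogeneous plate (see [3] for small-amplitude expansions). We prove that this curve must be a line of principal curvature.

Our second and main result, Theorem 2.3, shows that this condition fails on uniformly convex hinged plates. Thus the existence theorem of [12] does not extend to any $\nu\in(-1,1)$, even in the disc.

Our last result, Theorem 2.4, gives the corresponding statement for minimal compliance in plane elasticity.

Section 2 contains the statements and Section 3 the regularity tools. Sections 4–6 contain the proofs of the three theorems, and Section 7 discusses what remains open.

## 2. Mathematical setting and results

From now on $\nu\in(-1,1)$. A thickness is *bang-bang* if it takes only the values $1$ and $1+\varepsilon$. Local minimality always refers to the $L^1$ distance. All statements remain true if $\mathcal N_{\varepsilon,m}$ is replaced by the set of its bang-bang elements, because our proofs compare a bang-bang design only with bang-bang designs.

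### 2.1. A necessary condition for existence

**Definition 2.1.** A pair $(D,u)\in\mathcal N_{\varepsilon,m}\times H^2(\Omega)$ is *locally optimal with parameter* $\lambda\ge0$ if it minimises
$$\mathcal J(D',v)=\int_\Omega D'Q(\nabla^2v)-\lambda\int_\Omega v^2$$
among all $v\in u+H^2_0(\Omega)$ and all $D'\in\mathcal N_{\varepsilon,m}$ in an $L^1$ neighbourhood of $D$.

If $D$ is a local minimiser of $\mu$ and $u$ is a first eigenfunction, then $(D,u)$ is locally optimal with $\lambda=\mu(D)$. The same is true for clamped plates.

**Theorem 2.2 (Alignment).** *Let $(D_j,u_j)\in\mathcal N_{\varepsilon_j,m}\times H^2(\Omega)$ be locally optimal with parameters $\lambda_j$. Assume that $\varepsilon_j\to0$, $\lambda_j\to\lambda_0$ and $u_j\to u_0$ in $H^2(\Omega)$, so that $\Delta^2u_0=\lambda_0u_0$ and $u_0$ is analytic. Assume that $\Psi=Q(\nabla^2u_0)$ is not constant, and define $c_0$ by $|\{\Psi<c_0\}|=m$.*

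*Let $x_0\in\Omega$ be a point where $\Psi=c_0$, $\nabla\Psi\ne0$, and the eigenvalues of $\nabla^2u_0$ have different moduli. Then $\nabla\Psi(x_0)$ is an eigenvector of $\nabla^2u_0(x_0)$ for the eigenvalue of larger modulus.*

For a smooth interface, conditions of this kind follow from the Weierstrass condition [19, 21]. The difficulty here is that the phases are only measurable, and could be mixed at all scales.

### 2.2. Optimisation with respect to the thickness

We call a subset of an open interval *discrete* if it has no accumulation point in that interval.

**Theorem 2.3 (Non-existence of minimisers).** *Let $\nu\in(-1,1)$, and let $\Omega$ be a bounded convex domain whose boundary is smooth and has positive curvature. There is a discrete set $\mathcal S\subset(0,|\Omega|)$ with the following property. For every $m\notin\mathcal S$ there is $\bar\varepsilon>0$ such that, for $0<\varepsilon<\bar\varepsilon$, the eigenvalue $\mu$ has no local minimiser in $\mathcal N_{\varepsilon,m}$. In particular, (1.1) has no solution. If $\Omega$ is a disc, one can take $\mathcal S=\emptyset$.*

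### 2.3. Plane elasticity

Let $\Omega$ be simply connected and filled with a material of Young modulus $1/D$ and Poisson ratio $-\nu$. The stresses balancing a given boundary traction are the fields $\operatorname{cof}\nabla^2v$ with $v\in\phi+H_0^2(\Omega)$, where the Airy function $\phi$ encodes the traction. The compliance is
$$\mathcal C_\phi(D)=\min_{v\in\phi+H^2_0(\Omega)}\int_\Omega D\,Q(\nabla^2v).$$

**Theorem 2.4 (Generic non-existence in plane elasticity).** *For every $\phi$ in an open dense subset of $H^2(\Omega)$ there is a discrete set $\mathcal S\subset(0,|\Omega|)$ such that, for every $m\notin\mathcal S$ and all sufficiently small $\varepsilon>0$, the compliance $\mathcal C_\phi$ has no local minimiser in $\mathcal N_{\varepsilon,m}$.*

## 3. Preliminary technical results

For a symmetric matrix $\xi$ we write $\xi_1\ge\xi_2$ for the eigenvalues and $\delta=\xi_1-\xi_2$. When $\delta>0$, we let $N$ and $T$ be the corresponding spectral projections and $\vartheta$ the angle of the first eigenvector. We set $\mathbb C_\gamma\xi=\xi+\gamma\operatorname{cof}\xi$. This operator is positive definite for $|\gamma|<1$, and $Q(\xi)=\mathbb C_\nu\xi:\xi$. Recall that $\operatorname{div}\operatorname{cof}\nabla^2v=0$.

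Indices on derivatives and on vector components refer to the constant direct frame that coincides with the eigenframe at the point under consideration.

We denote by $\langle f\rangle_r$ the mean of $f$ on a ball $B_r$, and set $[f]_r=\langle|f-\langle f\rangle_r|^2\rangle_r^{1/2}$. If $\Delta^2v=\operatorname{div}\operatorname{div}R+f$ in $B_r$, comparison with a biharmonic function gives, for $0<\tau<1$,
$$[\nabla^2v]_{\tau r}\le C\tau[\nabla^2v]_r+C\tau^{-1}\big(\langle|R|^2\rangle_r^{1/2}+r^2\|f\|_\infty\big).\tag{3.1}$$

### 3.1. A truncated laminate energy

Fix $\mathbf s=(s_1,s_2)$ with $s_1>|s_2|$, and set
$$c_0=s_1^2+s_2^2+2\nu s_1s_2,\quad \delta_0=s_1-s_2,\quad \gamma_0=\frac{s_2+\nu s_1}{s_1+\nu s_2}\in(-1,1),\quad \kappa=1-\gamma_0 .$$
Let $U_\rho=\{\xi:|(\xi_1,\xi_2)-\mathbf s|<\rho\}$. We first choose $\rho$ small, depending on $\nu$ and $\mathbf s$. We then consider parameters $(\varepsilon,c)$ with $\varepsilon+|c-c_0|<\varepsilon_0$, where $\varepsilon_0$ is small depending on $\rho$. Constants in $O(\rho)$ depend only on $\nu$ and $\mathbf s$. Other constants may depend on $\rho$, but not on $(\varepsilon,c)$.

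With $b=1+\varepsilon$, define for $0\le t\le\varepsilon$
$$\mathcal L(t,\xi)=\frac1b\Big[(b-t)Q(\xi)+ct-\frac{t(\varepsilon-t)}{1+t}(\xi_1+\nu\xi_2)^2\Big].\tag{3.2}$$
Up to the factor $1/b$, this is the energy of a simple laminate plus a volume cost. It is convex in $t$. For $p$ near $s_2$ put
$$k(p)=\Big(\frac{c-(1-\nu^2)p^2}{b}\Big)^{1/2},\qquad \gamma(p)=\nu-k'(p),\qquad H(p)=(1-\gamma(p))\big(k(p)-(1+\nu)p\big).$$
Unless stated otherwise, these functions are evaluated at $\xi_2$. On $U_{6\rho}$ we have $\gamma=\gamma_0+O(\rho)$, $H=\kappa\delta_0+O(\rho)$ and
$$\mathcal L(t,\xi)=Q(\xi)-\frac t{1+t}(\xi_1+\nu\xi_2)^2+tk^2 .$$

Let $\zeta$ be a smooth function of $(\xi_1,\xi_2)$ with values in $[0,1]$, equal to $1$ on $U_\rho$ and compactly supported in $U_{2\rho}$. Define
$$F(\xi)=\tfrac12\min_{0\le t\le\varepsilon\zeta(\xi)}\mathcal L(t,\xi).$$
We write $F_c$ when the dependence on $c$ matters. Outside $U_{2\rho}$ we have $F=Q/2$. On $U_{6\rho}$ set
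$$g=\xi_1+\nu\xi_2-k,\qquad w=\varepsilon\zeta k,\qquad a=\min(g_+,w).$$
There the minimum is attained only at $t=a/k$, and
$$2F=Q-g_+^2+\frac{(g-w)_+^2}{1+\varepsilon\zeta}.$$
In particular $F'$ is Lipschitz. Extend $a$ and $w$ by zero. The quantities that will turn out to be regular are
$$\eta=\eta(\xi)=\xi-aN,\qquad Z=(\eta_1,\eta_2)=(\xi_1-a,\xi_2).$$

On $U_{5\rho}$ we also use the equivalent coordinates $p=\eta_2$ and $q=g(\eta)=g-a$ for $Z$. If $q<0$, then $a=0$. If $q>0$, then $a=w$ and $\xi=\Xi(\eta)$, where $\Xi$ is the inverse of the near-identity diffeomorphism $\xi\mapsto\xi-wN$. Since $g'=N+\gamma T=\mathbb C_\gamma N$, differentiation gives
$$F'(\xi)=\mathbb C_\nu\xi-a\,\mathbb C_\gamma N+E(\eta).\tag{3.3}$$
Here $E$ is $q_+$ times a smooth, compactly supported function of $\eta$ whose $C^1$ norm is $O(\varepsilon)$. In particular,
$$|F'(\xi)-\mathbb C_\nu\xi|+|\xi-\eta|\le C\varepsilon\,\mathbf 1_{U_{2\rho}}(\xi).\tag{3.4}$$

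**Lemma 3.1.** *If $\xi_h\rightharpoonup\xi$ and $\eta(\xi_h)\to\bar\eta$ in $L^2$, then $\eta(\xi)=\bar\eta$ and $F'(\xi_h)\rightharpoonup F'(\xi)$.*

*Proof of Lemma 3.1.* Since $\partial a/\partial\xi_1\le1$, the fibres of $\eta$ are points or closed segments. Along a subsequence, the distance from $\xi_h(x)$ to the fibre over $\bar\eta(x)$ tends to zero a.e. By Mazur's lemma, $\xi(x)$ belongs to that fibre. As $aN=\xi-\eta$, we can pass to the weak limit in (3.3). ∎

Adding a multiple of the determinant, in the spirit of [25], makes $F'$ almost monotone. It will be essential that the error does not involve the eigenvectors.

**Lemma 3.2.** *Let $|\bar p-s_2|\le\rho$. For all $\xi,\xi'$,*
$$(F'(\xi)-F'(\xi')):(\xi-\xi')+2(\gamma(\bar p)-\nu)\det(\xi-\xi')\ge C^{-1}|\eta(\xi)-\eta(\xi')|^2-C\varepsilon|\xi_2-\bar p|^2 .$$

*Proof of Lemma 3.2.* Let $A=\mathbb C_{\gamma(\bar p)}$. If $|\xi-\xi'|\ge\rho$, or if neither matrix is in $U_{2\rho}$, the claim follows from (3.4) and the positivity of $A$.

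Otherwise both matrices lie in $U_{3\rho}$. We mark with a prime the quantities attached to $\xi'$, and set $d=|\eta-\eta'|$ and $e=\gamma(\xi_2)-\gamma(\bar p)$. By (3.3), the left-hand side is $S:(\xi-\xi')$, where
$$S=A(\eta-\eta')-aeT+a'e'T'+E-E'=A(\eta-\eta')+O(\varepsilon(d+|e|)).$$
Moreover $\xi-\xi'=\eta-\eta'+(a-a')N+O(\varepsilon d)$. Using $T':N=O(d^2)$ and Taylor's formula for $g$, we find
$$S:N=\beta+O(d^2+|e|d),\qquad \beta:=q-q'+(E-E'):N=O(d).$$
Hence
$$S:(\xi-\xi')\ge C^{-1}d^2-C\varepsilon d(d+|e|)+(a-a')\beta,$$
and it suffices to show that $(a-a')\beta\ge-C\varepsilon d^2$.

If $q,q'>0$, this holds because $|a-a'|\le C\varepsilon d$. Otherwise $|E-E'|\le C\varepsilon|q-q'|$, so $\beta$ has the sign of $q-q'$. Suppose for instance that $q>q'$. Then either $a'=0$, or $a=w(\xi)$ and
$$a-a'\ge w(\xi)-w(\xi')\ge-C\varepsilon(d+|a-a'|).$$
In both cases $a-a'\ge-C\varepsilon d$. ∎

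### 3.2. Differential identities

Given a function $v$, we write
$$\xi=\nabla^2v,\qquad V=\operatorname{div}F'(\xi),\qquad J=(\partial_2\vartheta,-\partial_1\vartheta).$$

**Lemma 3.3.** *Assume that $\xi\in U_{5\rho}$ a.e. and $\eta\in H^1$ on some open set. Then $J$, $V$ and $\operatorname{div}(aT)=-\operatorname{div}\operatorname{cof}\eta$ belong to $L^2$, and $\operatorname{div}J=0$. Almost everywhere,*
$$V=\operatorname{div}\eta+\gamma\operatorname{div}\operatorname{cof}\eta-aT\nabla\gamma+\operatorname{div}E,\tag{3.5}$$
$$V=\big(\partial_1q,\ \gamma\partial_2q+(1-\gamma^2-a\gamma'(p))\partial_2p\big)+\big(H+(1-\gamma)q\big)(\partial_2\vartheta,\partial_1\vartheta)+\operatorname{div}E.\tag{3.6}$$
*Finally,*
$$\delta\,\partial_2\vartheta=\partial_1p\ \text{ a.e.},\qquad \delta\,\partial_1\vartheta=\partial_2q-\gamma\partial_2p+O(\varepsilon)|\nabla Z|\ \text{ a.e. on }\{q\ne0\}.\tag{3.7}$$

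*Proof of Lemma 3.3.* The map $e^{2i\vartheta}$ is in $H^1$ and takes values in the circle. Its Jacobian therefore vanishes, which means that $\operatorname{div}J=0$. The formula for $\operatorname{div}(aT)$ follows from $\operatorname{cof}\xi=\operatorname{cof}\eta+aT$.

By (3.3), $F'=\mathbb C_\gamma\eta+(\nu-\gamma)\operatorname{cof}\xi+E$, which gives (3.5). To obtain (3.6), use $\operatorname{div}N=(\partial_2\vartheta,\partial_1\vartheta)$ and
$$\operatorname{div}\eta=(\partial_1\eta_1,\partial_2\eta_2)+(\eta_1-\eta_2)\operatorname{div}N,\qquad \operatorname{div}\operatorname{cof}\eta=(\partial_1\eta_2,\partial_2\eta_1)-(\eta_1-\eta_2)\operatorname{div}N,$$
together with $\nabla q=\nabla\eta_1+\gamma\nabla p$ and $(1-\gamma)(\eta_1-\eta_2)=H+(1-\gamma)q$.

The product rule holds for an $H^1$ function times a bounded field with divergence in $L^2$. Applied to $N(aT)=0$, it gives $(\operatorname{div}(aT))_1=-a\,\partial_2\vartheta$, whence the first identity in (3.7). Now let $\tilde w=w(\Xi(\eta))$, which is an $O(\varepsilon)$-Lipschitz function of $Z$. Applying the product rule to $q_-aT=0$ and to $q_+(a-\tilde w)T=0$, we find that $\operatorname{div}(aT)$ equals $0$ on $\{q<0\}$ and $\operatorname{div}(\tilde wT)$ on $\{q>0\}$. The second components give the second identity. ∎

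The next lemma replaces convexity. It corrects the usual second-derivative estimate by a null Lagrangian whose coefficient depends on the Hessian.

**Lemma 3.4.** *There is a function $G$ of $(\xi_1,\xi_2)$ such that, for every $v\in C^3$, almost everywhere,*
$$V\cdot\nabla\Delta v+\operatorname{div}(GJ)\ge C^{-1}|\nabla\eta|^2,\qquad |V|\le C|\nabla\eta|,\qquad |GJ|\le C|\xi||\nabla\eta| .$$

*Proof of Lemma 3.4.* Let $\tilde\zeta$ be a cut-off in $(\xi_1,\xi_2)$, equal to $1$ on $U_{2\rho}$, supported in $U_{3\rho}$, and with gradient at most $2/\rho$. Set
$$G=-\frac\kappa2\delta^2+\tilde\zeta\,(\delta-\delta_0)\Big(\frac\kappa2(\delta+\delta_0)-H\Big),\qquad \alpha_1=\frac1\delta\frac{\partial G}{\partial\xi_1},\qquad\alpha_2=-\frac1\delta\frac{\partial G}{\partial\xi_2}.$$
Then $\alpha_i=-\kappa+O(\rho)$ everywhere, and $\alpha_1=-H/\delta$ exactly on $U_{2\rho}$. The field $\delta^2J$ is bilinear in $(\xi,\nabla\xi)$, so $GJ$ and the formula below make sense also where $\delta=0$.

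Write $X_1=v_{111}$, $Y_1=v_{122}$, $X_2=v_{222}$ and $Y_2=v_{112}$. Then $\nabla\xi_1=(X_1,Y_2)$, $\nabla\xi_2=(Y_1,X_2)$ and $\delta\nabla\vartheta=(Y_2,Y_1)$. Therefore
$$\operatorname{div}(GJ)=\alpha_1(X_1Y_1-Y_2^2)+\alpha_2(X_2Y_2-Y_1^2).$$

Almost everywhere outside the open set $\{0<g<w\}$, we have $V=\nabla\Delta v+O(\varepsilon)|\nabla^3v|$, and $|\nabla\eta|$ is comparable to $|\nabla^3v|$. The expression to be estimated is then
$$\sum_{i=1}^2\big(X_i^2+(2-\kappa)X_iY_i+(1+\kappa)Y_i^2\big)+O(\rho)|\nabla^3v|^2 .$$
This is positive definite because $0<\kappa<2$.

On $\{0<g<w\}$ we have $q=0$, so $|\nabla\eta|^2$ is comparable to $Y_1^2+X_2^2+Y_2^2$. By (3.6),
$$V=\Big(\frac H\delta Y_1,\ (1-\gamma^2-a\gamma')X_2+\frac H\delta Y_2\Big).$$
The terms containing the uncontrolled derivative $X_1$ cancel exactly, leaving
$$2\kappa(Y_1^2+Y_2^2)+(1-\gamma_0^2)(X_2^2+X_2Y_2)+O(\rho)|\nabla\eta|^2 .$$
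This is positive definite in $(Y_1,X_2,Y_2)$ because $0<1-\gamma_0^2<2\kappa$. The two upper bounds follow from the same formulas and from $|G|\le C\delta^2$. ∎

**Lemma 3.5.** *Let $B$ be a ball. Suppose that, as $h\to0^+$, $c_h\to c$, $f_h\to f$ in $L^2(B)$, and $v_h\in H^3(B)$ converges weakly to $v$ in $H^2(B)$, with*
$$-h\Delta^3v_h+\operatorname{div}\operatorname{div}F'_{c_h}(\nabla^2v_h)=f_h,\qquad \int_B|\nabla^2v_h|^2+h|\nabla\Delta v_h|^2+f_h^2\le M.$$
*Then $\operatorname{div}\operatorname{div}F'(\nabla^2v)=f$, and $\int_{B'}|\nabla\eta(\nabla^2v)|^2\le C(B,B')M$ for every $B'\Subset B$.*

*Proof of Lemma 3.5.* Since $\Delta^3v_h\in H^{-1}$, we have $v_h\in H^5_{loc}\subset C^3$. Let $\varphi$ be a cut-off and test the equation with $-\varphi^4\Delta v_h$. By Young's inequality, the sixth-order term contributes
$$h\int\Delta^2v_h\,\Delta(\varphi^4\Delta v_h)\ge-CM .$$
Adding the identity $\int\operatorname{div}(\varphi^4GJ)=0$ and using Lemma 3.4, we get
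$$\int\varphi^4|\nabla\eta_h|^2\le CM+C\int\varphi^2|\nabla\eta_h||\nabla^2v_h| ,$$
where $\eta_h$ corresponds to $(c_h,v_h)$. This bounds $\eta_h$ in $H^1_{loc}$. The maps $\eta$ and $F'$ depend continuously on $c$, uniformly in $\xi$, so Lemma 3.1 concludes the proof. ∎

### 3.3. Decay of the eigenvalues

**Lemma 3.6.** *There exist $\sigma\in(0,\rho/4)$ and $\alpha>0$ with the following property. If $u\in H^2(B_1)$, $\langle\nabla^2u\rangle_1\in U_\rho$ and $[\nabla^2u]_1\le\sigma$, then there is $v\in u+H^2_0(B_1)$ such that $\operatorname{div}\operatorname{div}F'(\nabla^2v)=0$ and $Z=Z(\nabla^2v)$ satisfies*
$$[Z]_\tau\le C\tau^\alpha[Z]_1\qquad(0<\tau<1).$$

*Proof of Lemma 3.6.* **Step 1: construction.** Take smooth $u^h\to u$ in $H^2$ with $h\|u^h\|^2_{H^3}\to0$, and minimise $\int2F(\nabla^2v)+h|\nabla\Delta v|^2$ over $u^h+H^3_0$. Lemma 3.5 yields a solution $v$ with $\|\nabla\eta\|_{L^2(B_{3/4})}\le C$. Testing its equation with $v-u$ and using (3.4) gives
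$$\|\nabla^2v-\langle\nabla^2u\rangle_1\|_{L^2(B_1)}\le C(\sigma+\varepsilon).$$

**Step 2: $\xi=\nabla^2v\in U_{4\rho}$ a.e. in $B_{3/4}$.** We adapt an argument of [9]. Let $\bar\xi^i$ and $o_i$ be the mean and the mean oscillation of $\xi$ on $B(x,\tau^i/4)$, where $x\in B_{3/4}$. For a fixed small $\tau$, (3.1) and (3.4) give $o_{i+1}\le o_i/4+C\varepsilon$. Hence $o_i\le C(\sigma+\varepsilon)$ for all $i$.

If $\bar\xi^i\notin U_{3\rho}$, then $\mathbf 1_{U_{2\rho}}(\xi)\le|\xi-\bar\xi^i|/\rho$, and the estimate improves to $o_{i+1}\le o_i/2$. Since $|\bar\xi^{i+1}-\bar\xi^i|\le Co_i$, every excursion of the sequence $(\bar\xi^i)$ outside $U_{3\rho}$ has total length at most $C(\sigma+\varepsilon)$. The claim follows at Lebesgue points if $\sigma$ and $\varepsilon_0$ are small.

**Step 3: a boundary estimate.** Lemma 3.3 now applies in $B_{3/4}$. On $\{q\neq0\}$ it gives $|V|+|J|\le C|\nabla Z|$. On $\{q=0\}$ we have $\nabla q=0$ and $\operatorname{div}E=0$ a.e. Thus, almost everywhere,
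$$\begin{aligned}V+HJ&=\big(\partial_1q+2\kappa\partial_1p,\ \gamma_0\partial_2q+(1-\gamma_0^2)\partial_2p\big)+O(\rho)|\nabla Z|,\\ \delta_0J\cdot\nabla q&=\partial_1p\,\partial_1q-(\partial_2q-\gamma_0\partial_2p)\partial_2q+O(\rho)|\nabla Z|^2,\\ V\cdot\nabla q&=|\nabla q|^2+\kappa\nabla p\cdot\nabla q+O(\rho)|\nabla Z|^2 .\end{aligned}$$
Let $\mathcal H$ be a primitive of $H$, and set $\psi=p+\beta q$ and $\Gamma=\mathcal H(p)-\delta_0q$. Up to $O(\rho)|\nabla Z|^2$, the quantity $V\cdot\nabla\psi+J\cdot\nabla\Gamma$ equals
$$2\kappa(\partial_1p)^2+(1-\gamma_0^2)(\partial_2p)^2+(\partial_2q)^2+\beta\big(|\nabla q|^2+\kappa\nabla p\cdot\nabla q\big).$$
This is positive definite for a small $\beta>0$ depending only on $\gamma_0$. Both $V$ and $J$ are divergence free. Hence, for a.e. $r<3/4$ and all constants $\bar\psi,\bar\Gamma$,
$$\mathcal E(r):=\int_{B_r}|\nabla Z|^2\le C\int_{\partial B_r}\big|(\psi-\bar\psi)V+(\Gamma-\bar\Gamma)J\big| .$$

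For a.e. $r$ the map $Z$ is continuous on $\partial B_r$; let $o(r)$ be its oscillation there. Take for $\bar\psi,\bar\Gamma$ the values at a point of the circle, chosen with $q=0$ whenever such a point exists. Where $q\ne0$, the integrand is at most $Co(r)|\nabla Z|$. Where $q=0$, it equals $|(p-\bar p)(V+HJ)+O(o(r)^2)J|$. Therefore
$$\mathcal E(r)\le Co(r)\int_{\partial B_r}|\nabla Z|+Co(r)^2\int_{\partial B_r}|J| .\tag{3.8}$$

**Step 4: hole filling.** Recall that $\|J\|_{L^2(B_{3/4})}\le C$. For $R\le3/4$, choose $r\in(R/2,R)$ with
$$R\int_{\partial B_r}|\nabla Z|^2\le C\big(\mathcal E(R)-\mathcal E(R/2)\big),\qquad R\int_{\partial B_r}|J|^2\le C.$$
Since $o(r)\le\int_{\partial B_r}|\nabla Z|$, (3.8) gives $\mathcal E(R/2)\le C(\mathcal E(R)-\mathcal E(R/2))$. Iterating, we obtain $\mathcal E(\tau)\le C\tau^{2\alpha}\mathcal E(1/2)$ for $\tau\le1/2$.

It remains to bound $\mathcal E(1/2)$ in terms of $e=[Z]_1$. Let $1/2\le R'<R\le3/4$. Choose $r\in(R',R)$ such that the integrals over $\partial B_r$ of $|Z-\langle Z\rangle_1|^2$, $|\nabla Z|^2$ and $|J|^2$ are at most $4/(R-R')$ times their integrals over $B_R$. Interpolation on the circle gives
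$$o(r)^2\le C\big(e^2+e\,\mathcal E(R)^{1/2}\big)/(R-R').$$
By (3.8) and Young's inequality,
$$\mathcal E(R')\le\tfrac12\mathcal E(R)+C(R-R')^{-8}e^2 .$$
The standard iteration lemma [17, Ch. V] yields $\mathcal E(1/2)\le Ce^2$, and Poincaré's inequality concludes the proof. ∎

## 4. Proof of Theorem 2.2

Changing the signs of all the $u_j$ if necessary, we may assume that the eigenvalues $\mathbf s$ of $\nabla^2u_0(x_0)$ satisfy $s_1>|s_2|$. We use Section 3 with this $\mathbf s$. Write
$$D_j=1+\varepsilon_j-\varepsilon_j\theta_j,\qquad 0\le\theta_j\le1.$$
We always take $j$ large, and often omit this index. We set $\xi=\nabla^2u$ and $f=\lambda u/b$. Note that $f$ is bounded uniformly in $j$.

### 4.1. Optimality conditions

Exchanging small amounts of material with $u_j$ fixed shows that, for some threshold, $\theta_j=1$ where $Q(\nabla^2u_j)$ is above it and $\theta_j=0$ where it is below. Thus $\theta_j$ maximises $\int\theta\,Q(\nabla^2u_j)$ among all $0\le\theta\le1$ with integral $|\Omega|-m$. The level sets of $\Psi$ are negligible, so the limiting problem has a unique solution, and
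$$\theta_j\to\theta_0:=\mathbf 1_{\{\Psi>c_0\}}\quad\text{in }L^2(\Omega).\tag{4.1}$$
Since $\nabla\Psi(x_0)\ne0$, we can fix a small ball $B_0\Subset\Omega$ centred at $x_0$ and a vector field $\Upsilon\in C_c^\infty(\Omega\setminus\overline{B_0})$ with $\int\theta_0\operatorname{div}\Upsilon\ne0$.

**Lemma 4.1.** *There exist $c=c_j\in\mathbb R$ and $\Lambda=\Lambda_j>0$ such that, for every sufficiently small ball $B\subset B_0$, every measurable $t:B\to[0,\varepsilon]$ and every $v\in u+H_0^2(B)$,*
$$\int_B\big(\mathcal L(t,\nabla^2v)-2fv\big)+\Lambda\Big(\int_B(t-\varepsilon\theta)\Big)^2\ge\int_B\Big(\frac{DQ(\xi)+c\varepsilon\theta}{b}-2fu\Big).\tag{4.2}$$
*The admissible size of $B$ may depend on $j$.*

*Proof of Lemma 4.1.* Suppose first that $t$ takes values in $\{0,\varepsilon\}$, and let $y=\int_B(t-\varepsilon\theta)$. Replace $(D,u)$ by $(b-t,v)$ in $B$, and transport $(D,u)$ by $\mathrm{id}+s\Upsilon$ outside $B_0$.

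By a change of variables, both the volume and the value of $\mathcal J$ are smooth in $s$, and the volume has non-zero derivative at $s=0$. We can therefore restore the volume constraint with $s=O(y)$. This changes $\mathcal J$ by $cy+O(y^2)$, which defines $c$. Local optimality and the inequality $v^2-u^2\ge2u(v-u)$ give (4.2).

For general $t$ we laminate. On a square, let $t=\varepsilon\theta'$ and a unit vector $e$ be constant, and let $\varphi$ be smooth and compactly supported. Let $\chi$ be a periodic characteristic function of mean $\theta'$, and let $P$ be periodic with $P''=\chi-\theta'$. Set
$$t_n=\varepsilon\chi(n\,x\cdot e),\qquad v_n=v+n^{-2}\varphi P(n\,x\cdot e).$$
Then $\int(b-t_n)Q(\nabla^2v_n)$ converges to
$$\int(b-t)Q(\nabla^2v)+\theta'(1-\theta')\big((1+t)\varphi^2-2\varepsilon\varphi\,(\mathbb C_\nu\nabla^2v)e\cdot e\big).$$
By approximation, the resulting inequality extends to measurable $t$ and $e$ and to $\varphi\in L^2(B)$. Take for $e$ a first eigenvector of $\nabla^2v$ and minimise in $\varphi$. This produces (3.2). ∎

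Take $v=u$ and $t$ constant in (4.2), and shrink $B$ to a point. We obtain
$$DQ(\xi)+c\varepsilon\theta\le b\min_{0\le t\le\varepsilon}\mathcal L(t,\xi)\quad\text{a.e. in }B_0 .$$
The choices $t=0$ and $t=\varepsilon$ show that $Q(\xi)\ge c$ where $\theta>0$, and $Q(\xi)\le c$ where $\theta<1$. Together with (4.1), this gives $c_j\to c_0$, so the results of Section 3 apply.

By (3.2), the same inequality shows that $\varepsilon\theta$ minimises $\mathcal L(\cdot,\xi)$ and that $\theta(1-\theta)(\xi_1+\nu\xi_2)=0$. Consequently,
$$\theta\in\{0,1\},\qquad a=\varepsilon k\theta,\qquad F'(\xi)=\frac Db\,\mathbb C_\nu\xi\qquad\text{a.e. on }B_0\cap\{\xi\in U_\rho\}.\tag{4.3}$$
The last identity holds because $\mathcal L(\varepsilon\theta,\cdot)$ touches $2F$ from above at $\xi$. Finally, varying $v$ in Definition 2.1 gives
$$\operatorname{div}\operatorname{div}\Big(\frac Db\,\mathbb C_\nu\xi\Big)=f.\tag{4.4}$$

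### 4.2. Regularity

**Lemma 4.2.** *There is a ball $B_*\subset B_0$ centred at $x_0$ and independent of $j$ such that $\xi\in U_\rho$ a.e. in $B_*$.*

*Proof of Lemma 4.2.* Consider a ball $B_r\subset B_0$ on which
$$|\langle Z\rangle_r-\mathbf s|\le\rho/2,\qquad[\xi]_r\le\sigma .\tag{4.5}$$
Then $\langle\xi\rangle_r\in U_\rho$. Let $v$ be given by Lemma 3.6, rescaled to $B_r$, and let $\hat\xi,\hat\eta,\hat Z$ be the associated fields.

By (4.3), the field $R=\frac Db\mathbb C_\nu\xi-F'(\xi)$ vanishes where $\xi\in U_\rho$. Elsewhere $|R|\le C\varepsilon(1+|\xi|)$ and $|Z-\langle Z\rangle_r|\ge\rho/4$. Thus
$$|R|\le C\varepsilon\min\big(|Z-\langle Z\rangle_r|,\ |Z-\langle Z\rangle_r|^2\big).$$
Subtracting the equations of $u$ and $v$ and testing with $u-v$, we get
$$\int_{B_r}(F'(\xi)-F'(\hat\xi)):(\xi-\hat\xi)=\int_{B_r}f(u-v)-R:(\xi-\hat\xi).$$
We have $\int_{B_r}\det(\xi-\hat\xi)=0$ and $|\xi-\hat\xi|\le|\eta-\hat\eta|+C\varepsilon$. Lemma 3.2 with $\bar p=\langle\xi_2\rangle_r$, together with the inequalities of Poincaré and Young, gives
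$$\langle|\eta-\hat\eta|^2\rangle_r\le C\varepsilon[Z]_r^2+Cr^2 .$$
Combining this with the decay of $\hat Z$, and applying (3.1) to (4.4), we obtain
$$[Z]_{\tau r}\le C(\tau^\alpha+\tau^{-1}\sqrt\varepsilon)[Z]_r+C\tau^{-1}r,\qquad[\xi]_{\tau r}\le C\tau[\xi]_r+C\tau^{-1}(\varepsilon+r^2).$$
Fix $\tau$ small. For large $j$, (4.5) therefore implies
$$[Z]_{\tau r}\le\tfrac12[Z]_r+Cr,\qquad[\xi]_{\tau r}\le\tfrac12[\xi]_r+C(\varepsilon+r^2),\qquad|\langle Z\rangle_{\tau r}-\langle Z\rangle_r|\le C[Z]_r .\tag{4.6}$$

Let $\sigma_1>0$. If $r_1$ is small and $j$ is large, then the mean of $|\xi-\nabla^2u_0(x_0)|^2$ on $B(x,r_1)$ is at most $\sigma_1^2$ for every $x\in B_*:=B(x_0,r_1)$. We iterate (4.6) on the balls $B(x,\tau^ir_1)$. As long as (4.5) holds, the oscillations of $\xi$, the sum of the oscillations of $Z$, and $|\langle Z\rangle-\mathbf s|$ are all bounded by $C(\sigma_1+r_1+\varepsilon)$. For small $\sigma_1$ and $r_1$, condition (4.5) thus persists at all scales. Hence $|Z-\mathbf s|\le\rho/2$ a.e. in $B_*$, and the lemma follows from (3.4). ∎

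**Lemma 4.3.** *We have $\eta(\nabla^2u)\in H^1_{loc}(B_*)$.*

*Proof of Lemma 4.3.* Fix $j$ and a ball $B\subset B_*$ on which (4.2) holds. Take smooth $u^h\to u$ in $H^2(B)$ with $h\|u^h\|_{H^3}^2\to0$. For $v\in u^h+H_0^3(B)$ and measurable $\theta':B\to[0,1]$, set $t=\varepsilon\zeta(\nabla^2v)\theta'$ and $y=\int_B(t-\varepsilon\theta)$. Consider the functional
$$\int_B\big(\mathcal L(t,\nabla^2v)-2fv\big)+(\Lambda+1)y^2+\int_B(v-u)^2+h|\nabla\Delta v|^2 .$$
It has a minimiser $(\theta_h,v_h)$, by compactness of the embedding $H^3\subset H^2$ and convexity in $\theta'$.

By Lemma 4.2 and (4.3), its value at $(\theta,u^h)$ tends to the right-hand side of (4.2). In particular $v_h$ is bounded in $H^2$. Applying (4.2) to $t_h$ and $v_h+u-u^h$, we deduce that
$$y_h\to0,\qquad v_h\rightharpoonup u\ \text{ in }H^2,\qquad h\|\nabla\Delta v_h\|_2^2\to0 .$$

In first variations, the term $(\Lambda+1)y^2$ has the sole effect of replacing $c$ by $c_h=c+2b(\Lambda+1)y_h$. By convexity, $t_h$ then minimises $\mathcal L_{c_h}(\cdot,\nabla^2v_h)$ on $[0,\varepsilon\zeta]$ almost everywhere. The smooth function $\xi\mapsto\mathcal L_{c_h}(\varepsilon\zeta(\xi)\theta_h(x),\xi)$ therefore touches $2F_{c_h}$ from above at $\nabla^2v_h(x)$. So $v_h$ solves the equation of Lemma 3.5 with $f_h=f+u-v_h$, and that lemma gives the result. ∎

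### 4.3. Proof of Theorem 2.2

By Lemma 3.3 and (4.3), $\operatorname{div}(\theta T)\in L^2_{loc}(B_*)$. Let $Y$ be a row of $T$. Then $Y\in H^1_{loc}$, and the distribution $\ell=Y\cdot\nabla\theta$ belongs to $L^2_{loc}$.

The commutator lemma of DiPerna and Lions [13, Lemma II.1] shows that, for such $Y$ and bounded $\theta$, the mollifications $\theta^n$ satisfy $Y\cdot\nabla\theta^n\to\ell$ in $L^1_{loc}$. Consequently $Y\cdot\nabla(\theta-\theta^2)=(1-2\theta)\ell$. Since $\theta\in\{0,1\}$, we get $\ell=0$, that is,
$$\operatorname{div}(\theta T)=\theta\operatorname{div}T\quad\text{in }B_* .\tag{4.7}$$

This identity also makes the $H^1$ bound uniform in $j$. Indeed, it gives
$$|\operatorname{div}\operatorname{cof}\eta|=\varepsilon\theta|\operatorname{div}(kT)|\le C\varepsilon|\nabla\eta| .$$
Since $\operatorname{div}\eta+\operatorname{div}\operatorname{cof}\eta=\nabla\operatorname{tr}\eta$, (3.5) becomes $V=\nabla\operatorname{tr}\eta+O(\varepsilon)|\nabla\eta|$. Let $\varphi\in C_c^\infty(B_*)$. Testing $\operatorname{div}V=f$ with $\varphi^2\operatorname{tr}\eta$, we find
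$$\|\varphi\nabla\operatorname{tr}\eta\|_2\le C\varepsilon\|\varphi\nabla\eta\|_2+C_\varphi .$$
On the other hand, the Fourier transform shows that compactly supported symmetric fields $S$ satisfy
$$\|\nabla S\|_2\le C\big(\|\nabla\operatorname{tr}S\|_2+\|\operatorname{div}\operatorname{cof}S\|_2\big).$$
Taking $S=\varphi\eta$ and absorbing the $O(\varepsilon)$ terms, we see that $\eta_j$ is bounded in $H^1_{loc}(B_*)$.

Hence $T_j$ converges weakly in $H^1_{loc}$ to the smooth field $T_0=T(\nabla^2u_0)$. By (4.1), we can pass to the limit in (4.7) and obtain $T_0\nabla\theta_0=0$. Near $x_0$, the measure $\nabla\theta_0$ is $\nabla\Psi/|\nabla\Psi|$ times length on $\{\Psi=c_0\}$. Therefore $T_0\nabla\Psi(x_0)=0$, which is the assertion. ∎

## 5. Proof of Theorem 2.3

### 5.1. The homogeneous plate

Let $K>0$ be the curvature of $\partial\Omega$, $n$ the outer normal and $\mathbf t$ the unit tangent. We recall from [16] that, on $H^2\cap H_0^1$,
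$$\int_\Omega Q(\nabla^2v)=\int_\Omega(\Delta v)^2-(1-\nu)\int_{\partial\Omega}K(\partial_nv)^2 ,$$
and that eigenfunctions for $D\equiv1$ are smooth on $\overline\Omega$ and satisfy $u_{nn}+\nu u_{\mathbf{tt}}=0$ on $\partial\Omega$.

Let $u$ be a first eigenfunction, and let $v\in H^1_0$ solve $\Delta v=|\Delta u|$. Then $|\partial_nv|\ge|\partial_nu|$, and $v<-|u|$ unless $\Delta u$ has constant sign. By minimality, $\Delta u$ has constant sign, and hence so does $u$. The eigenvalue is therefore simple.

In this section $u$ denotes the normalised eigenfunction with $u<0$. Since $\Delta^2u<0$, we have $\Delta u>0$ in $\Omega$. With $z=x_1+ix_2$, set
$$\Psi=Q(\nabla^2u)=\tfrac{1+\nu}2(\Delta u)^2+8(1-\nu)|u_{zz}|^2,\qquad\Theta=u_{zz}\,\Psi_{\bar z}^2 .$$
Let $\Sigma=\{u_{zz}=0\}$ be the set of umbilic points. Outside $\Sigma$, the relation $T\nabla\Psi=0$ holds if and only if $\Theta\in[0,\infty)$.

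By Hopf's lemma, on $\partial\Omega$ we have
$$4\operatorname{Re}(u_{zz}\mathbf t^2)=u_{\mathbf{tt}}-u_{nn}=(1+\nu)K\partial_nu>0 .$$
Hence $\Sigma$ is compact in $\Omega$, and $u_{zz}$ has winding number $-2$ along $\partial\Omega$.

**Lemma 5.1.** *The field $T\nabla\Psi$ does not vanish identically on any non-empty open subset of $\Omega\setminus\Sigma$. In particular, $\Psi$ is not constant.*

*Proof of Lemma 5.1.* Otherwise, by analyticity, $T\nabla\Psi=0$ on a component $O$ of $\Omega\setminus\Sigma$. We use the following fact [24]: a compact real analytic subset of a planar domain is a finite graph with analytic edges, all of whose vertices have even degree.

**Step 1: $\Sigma$ is finite.** Suppose that $\partial O$ contains an arc of $\Sigma$. On this arc $\nabla^2u=sI$ with $s>0$. We claim that $s$ is constant there.

If $s$ has non-zero derivative at a point $P$ of the arc, then $\nabla\Psi(P)\ne0$. Near $P$ in $O$, the first eigenvector is $\nabla\Psi/|\nabla\Psi|$, so $\nabla\vartheta$ is bounded and $u_{112},u_{122}=O(\delta)$. The relation
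$$0=\tfrac12\partial_2\Psi=(\xi_1+\nu\xi_2)u_{112}+(\xi_2+\nu\xi_1)u_{222}$$
gives $u_{222}=O(\delta)$ as well. In the limiting frame at $P$ we thus have $\nabla u_{22}(P)=0$. Since $u_{22}=s$ on the arc, this is a contradiction, and the claim follows.

We can now subtract from $u$ a quadratic polynomial with Hessian $sI$ to get a function $\varphi$ with $\nabla\varphi=0$ and $\nabla^2\varphi=0$ on the arc. These equations define a compact analytic subset of $\Sigma$ with at least one edge. This set therefore contains a Jordan curve, which bounds a region $\omega\subset\Omega$.

The function $\Delta\varphi$ is strictly superharmonic and vanishes on $\partial\omega$, so it is positive in $\omega$. But $\nabla\varphi=0$ on $\partial\omega$ gives $\int_\omega\Delta\varphi=0$, a contradiction.

Hence $\partial O\cap\Omega$ is finite. It follows that $\Sigma$ is finite, that $O=\Omega\setminus\Sigma$, and that $\Theta\ge0$ in $\Omega$.

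**Step 2: every zero of $u_{zz}$ has non-negative index.** Place the zero at the origin and write $u_{zz}=Az+B\bar z+O(|z|^2)$, where $4B=\partial_z\Delta u(0)$. If $B\ne0$, then $\Psi_{\bar z}(0)\ne0$, and $\Theta\ge0$ shows that the index is $0$. If $B=0\ne A$, the index is $1$.

We show that $A=B=0$ is impossible. In that case the quadratic part of $u_{zz}$ is
$$P_2=A_0\bar z^2+A_1z\bar z+A_2z^2,\qquad A_0=\Delta^2u(0)/32<0 .$$
Let $L=\partial_{\bar z}P_2=2A_0\bar z+A_1z$. Then $\Psi_{\bar z}=4(1+\nu)\Delta u(0)\bar L+O(|z|^2)$, so $P_2\bar L^2\ge0$. Writing $P_2=L^2/(4A_0)+A_3z^2$, we obtain
$$\frac{|L|^4}{4A_0}+A_3(2A_0z^2+\bar A_1)^2\ge0\qquad\text{for }|z|=1 .$$
The second term is a holomorphic polynomial that is real on the unit circle. It is therefore constant, so $A_3=0$. This contradicts $A_0<0$.

Since the indices must add up to $-2$, the lemma follows. ∎

**Lemma 5.2.** *Let $\Psi$ be non-constant and $\mathcal R\not\equiv0$, both real analytic on a bounded domain $\Omega$. For every $m$ outside a discrete subset of $(0,|\Omega|)$, the level set $\{\Psi=c\}$ with $|\{\Psi<c\}|=m$ contains a point where $\mathcal R\neq0$.*

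*Proof of Lemma 5.2.* The map $c\mapsto|\{\Psi<c\}|$ is a homeomorphism from $(\inf\Psi,\sup\Psi)$ onto $(0,|\Omega|)$. Given $c$, join a point where $\Psi<c$ to a point where $\Psi>c$ by a polygonal path with vertices in the dense set $\{\mathcal R\ne0\}$. This path meets all levels near $c$, and contains only finitely many zeros of $\mathcal R$. ∎

### 5.2. Proof of Theorem 2.3

If $\operatorname{Im}\Theta\not\equiv0$, set $\mathcal R=\operatorname{Im}\Theta$. Otherwise set $\mathcal R=\Theta$; in this case Lemma 5.1 shows that $\Theta\le0$ and $\Theta\not\equiv0$. In both cases, $\mathcal R\ne0$ implies $\Theta\notin[0,\infty)$. Let $\mathcal S$ be the discrete set given by Lemma 5.2.

Let $m\notin\mathcal S$, and suppose that local minimisers $D_j$ exist for a sequence $\varepsilon_j\to0$. We have $\mu(1)\le\mu(D_j)\le(1+\varepsilon_j)\mu(1)$. The normalised eigenfunctions thus form a minimising sequence for $\mu(1)$, and up to sign they converge to $u$ strongly in $H^2$.

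The level set $\{\Psi=c_0\}$ contains a point where $\Theta\notin[0,\infty)$. At this point $\xi_1>|\xi_2|$ and $T\nabla\Psi\ne0$. This contradicts Theorem 2.2.

Finally, let $\Omega$ be a disc, so that $u$ is radial. The function $-r(\Delta u)'$ is positive and increasing for $r>0$. Hence
$$d:=\frac{u'}r-u''=-\frac1{r^2}\int_0^rs^2(\Delta u)'\,ds\quad\text{satisfies}\quad0<d\le-\frac r2(\Delta u)' .$$
So the first eigenvector of $\nabla^2u$ is orthogonal to the radius. The radial moment $M=u''+\nu u'/r$ vanishes on the boundary and satisfies $M'=(\Delta u)'+(1-\nu)d/r<0$. Thus $M>0$ in $\Omega$, and
$$\tfrac12\Psi'=M(\Delta u)'-(1-\nu)d^2/r<0 .$$
Therefore $T\nabla\Psi=\nabla\Psi\ne0$ away from the centre, and the argument above applies to every $m$. ∎

## 6. Proof of Theorem 2.4

Let $u_0$ be the biharmonic function in $\phi+H_0^2(\Omega)$. Define $\Psi$ and $\Theta$ from $u_0$ as in Section 5, and set $\mathcal R=\Delta u_0\operatorname{Im}\Theta$. Wherever $\mathcal R\ne0$, the eigenvalues of $\nabla^2u_0$ have different moduli, and $\nabla\Psi$ is a non-zero vector that is not an eigenvector.

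Fix $x_*\in\Omega$. The map $\phi\mapsto\mathcal R(x_*)$ is a continuous polynomial on $H^2(\Omega)$, and it is not identically zero. Indeed, take a cubic polynomial $\phi$ with $\nabla^2\phi(x_*)=\operatorname{diag}(1,0)$, $\phi_{111}=\phi_{112}=1$ and $\phi_{122}=\phi_{222}=0$. Then $u_0=\phi$ and $\nabla\Psi(x_*)=(2,2)$. Hence $\{\phi:\mathcal R(x_*)\ne0\}$ is open and dense.

For $\phi$ in this set, let $\mathcal S$ be given by Lemma 5.2, and let $m\notin\mathcal S$. Suppose that $\mathcal C_\phi$ has local minimisers $D_j$ for a sequence $\varepsilon_j\to0$, with Airy functions $u_j$. The pairs $(D_j,u_j)$ are locally optimal with $\lambda=0$, and $u_j\to u_0$ in $H^2$. This contradicts Theorem 2.2. ∎

## 7. Conclusion

When $\nu=1$, all directions of lamination have the same energy, and optimal thicknesses exist [12]. When $|\nu|<1$, the bending moment selects one direction, and an optimal interface must be normal to it. We have shown that at low contrast measurable designs cannot avoid this constraint, and that it is incompatible with the first mode of a uniformly convex hinged plate, except possibly for a discrete set of volumes.

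Our results do not cover large contrasts: the smallness of $\varepsilon$ is used in an essential way in Section 3 and in Lemma 4.2. We also do not know whether $\mathcal S$ is always empty in Theorem 2.3. The maximisation of $\mu$, and the case of a density coupled to the thickness, are not treated here.
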